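# Steady state of the (γ, κ) Dicke model in a slow cavity: a first-order threshold below the superradiance transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of the open Dicke model with photon loss $\kappa$ and single-atom spontaneous emission $\gamma$ for a slow, weakly damped cavity. Starting from the full $N$-atom master equation, and taking $t\to\infty$ first, we prove a large-deviation law for the field energy with an explicit rate function. It shows that the mean-field critical coupling $g_c$ is not in general the steady-state threshold. If the atomic splitting $\Delta$ satisfies $\gamma<2\sqrt3\,\Delta$ and $\kappa$ is small enough, the cavity acquires order $N$ photons in a first-order transition at a coupling $g_*\propto\sqrt\kappa$. The ratio $g_*/g_c$ can be arbitrarily small, although the empty state is linearly stable up to $g_c$. The condition on $\gamma$ is sharp. The bright state is a self-sustained oscillation, and we give its threshold and photon number by quadratures.

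## I. Introduction

Raman-driven atoms in an optical resonator realize the Dicke model with tunable frequencies and couplings [1,2]. When the spins are internal atomic states, each atom can also decay on its own. This breaks the conservation of total spin on which the simplest treatments rely.

Gelhausen, Buchhold and Strack [3] studied this $(\gamma,\kappa)$ model. Without a dispersive shift or collective decay, their critical coupling is
$$g_c^2=\frac{(\omega^2+\kappa^2)(\Delta^2+\gamma^2/4)}{4\omega\Delta}.\tag{1}$$
They argued that mean-field theory is exact for $N\to\infty$ followed by $t\to\infty$, and found only the empty steady state for $g<g_c$. Diagrammatic [4] and numerical [5] work supported this threshold. Mean-field equations of open Dicke models have since been proved exact over finite times [6,7], and the fluctuations around them have been analyzed [8]. First-order transitions or oscillating states are known in extended models with collective decay [9], incoherent pumping [10], or unequal co- and counter-rotating couplings [11]. For the basic model, Eq. (1) has remained the accepted threshold.

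However, Eq. (1) is a local stability condition, and finite-time theorems do not determine the steady state. If several attractors coexist, rare fluctuations decide their weights [12]. The purpose of this paper is to compute these weights rigorously in a regime where they change the threshold.

Several ingredients come from earlier work. Friction and noise for a slow oscillator coupled to a two-level system are derived by adiabatic elimination in Ref. [13]. Energy diffusion goes back to Kramers [14], and has been used with sign-changing friction in nanomechanics [15]. Self-oscillation from negative nonlinear friction is studied in Ref. [16]. Our proofs adapt the perturbed test function method [17] to a pseudostochastic representation of the atoms [18].

### A. Key results and outline

The main result is the steady-state threshold
$$g_*^2=\frac{\kappa}{2\omega\,r(g_*^2/g_c^2)},\tag{2}$$
where $r$ is the explicit function in Eq. (13). It is positive exactly when $\gamma<2\sqrt3\,\Delta$. Thus $g_*/g_c\to0$ as $\kappa/\omega^2\to0$.

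Section II defines the limit and derives an exact stationarity equation. Section III gives the distribution of the field energy (Theorem 1), the threshold and photon number (Theorem 2), and the comparison with mean-field theory. The estimates are proved in the appendices.

## II. (γ, κ) Dicke model in a slow cavity

### A. Hamiltonian and Liouvillians

With $S=\sum_l\sigma^x_l$, the model is
$$H=\omega a^\dagger a+\frac\Delta2\sum_{l=1}^N\sigma^z_l+\frac g{\sqrt N}(a+a^\dagger)S,$$
$$\dot\rho=-i[H,\rho]+\kappa\big(2a\rho a^\dagger-\{a^\dagger a,\rho\}\big)+\gamma\sum_l\Big(\sigma_l^-\rho\sigma_l^+-\tfrac12\{\sigma_l^+\sigma_l^-,\rho\}\Big).$$
All parameters are positive. This is the model of Ref. [3] with $U=\beta=0$.

Since $\partial_t\langle a^\dagger a\rangle\le-\kappa\langle a^\dagger a\rangle+g^2N/\kappa$, time averages of $\rho(t)$ have limit points, so a steady state exists. Our results hold for every steady state.

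### B. Slow-cavity and thermodynamic limits

Define
$$\Gamma=\frac\gamma2,\quad D=\Delta^2+\Gamma^2,\quad \varepsilon=\sqrt{\omega^2+\kappa^2},\quad k=\frac\kappa{\varepsilon^2},\quad\lambda=\frac{4g^2\omega}{\varepsilon^2},\quad \mu=\frac{\lambda\Delta}D=\frac{g^2}{g_c^2}.$$
We fix $\Delta,\gamma,k,\mu$ and let $\varepsilon\to0$ and $N\to\infty$, in any order or jointly. Then $\omega/\varepsilon\to1$.

The word *eventually* means "for all $\varepsilon\le\varepsilon_0$ and all $N\ge N_0$". The constants $\varepsilon_0,N_0,c,K$ are positive and independent of $\varepsilon$ and $N$, and may change from line to line. An eventual bound therefore also holds in the thermodynamic limit at a fixed small cavity frequency.

### C. Exact stationarity equation

Measure the cavity by heterodyne detection, with outcome $\alpha$, and put
$$q=\frac{4g}{\sqrt N}\operatorname{Re}\alpha,\qquad p=\frac{4g}{\sqrt N}\operatorname{Im}\alpha,\qquad v=\frac{\omega p-\kappa q}\varepsilon .$$
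Measure each atom with the effects $\Pi_i=(1+n_i\cdot\sigma)/4$, where $n_1,\dots,n_4$ are unit vectors to the vertices of a regular tetrahedron. Assign the value $\xi_i=3n_i$ to outcome $i$, so that $\sum_i\xi_i\Pi_i=\sigma$.

Let $s$ be the mean of the $N$ values. The fraction of atoms with outcome $i$ is $\nu_i(s)=(1+n_i\cdot s)/4$. The steady state defines a probability law $\mathbb P$ for $(q,v,s)$, with expectation $\mathbb E$.

Consider an operator $\int|\alpha\rangle\langle\alpha|\otimes W(\alpha)\,d^2\alpha/\pi$ with a smooth, compactly supported symbol $W$. Left multiplication by $a$ or $a^\dagger$ acts on the symbol as $\alpha$ or $\bar\alpha-\partial_\alpha$. Right multiplication acts as $\alpha-\partial_{\bar\alpha}$ or $\bar\alpha$. All these products are bounded operators. The Heisenberg generator therefore maps $W$ to
$$\Big[\varepsilon v\partial_q-(\varepsilon q+2\kappa v)\partial_v+\frac{2k\lambda\varepsilon^2\omega}N(\partial_v^2+\tilde\partial^2)+\sum_l\mathcal L_q^{(l)}\Big]W-\frac{\varepsilon\lambda}{2N}\Big(\{S,\partial_vW\}+i[S,\tilde\partial W]\Big).$$
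Here $\tilde\partial=(\varepsilon/\omega)(\partial_q-k\varepsilon\partial_v)$, and $\mathcal L_q$ is the Heisenberg generator of one decaying atom with Hamiltonian $(\Delta\sigma^z+q\sigma^x)/2$.

The $\Pi_i$ form a basis of single-atom operators. Represent a map $\mathcal T$ by the matrix defined through $\mathcal T(\Pi_j)=\sum_i\Pi_i\mathsf T_{ij}$. Let $\mathsf L(q),\mathsf A,\mathsf B$ represent $\mathcal L_q$, $\frac12\{\sigma^x,\cdot\}$ and $\frac i2[\sigma^x,\cdot]$. These matrices are real, with row sums $0$, $\xi_i^x$ and $0$.

Write $e_{ij}=\xi_j-\xi_i$ and $\nabla_{ij}F=F(s+e_{ij}/N)-F(s)$. For every smooth $F(q,v,s)$ that is constant for large $|(q,v)|$, stationarity gives
$$\mathbb E[\mathcal KF]=0,\tag{3}$$
where
$$\begin{aligned}\mathcal KF={}&\varepsilon v\,\partial_qF-\varepsilon(q+\lambda s_x+2k\varepsilon v)\partial_vF+N\sum_{ij}\nu_i\mathsf L_{ij}\nabla_{ij}F\\&-\varepsilon\lambda\sum_{ij}\nu_i\big(\mathsf A_{ij}\nabla_{ij}\partial_vF+\mathsf B_{ij}\nabla_{ij}\tilde\partial F\big)+\frac{2k\lambda\varepsilon^2\omega}N(\partial_v^2+\tilde\partial^2)F.\end{aligned}\tag{4}$$
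No approximation has been made. The operator $\mathcal K$ is not a Markov generator, since its rates can be negative. We use only Eq. (3) and the positivity of $\mathbb P$.

### D. Atomic force, friction and noise

At fixed $q$, the Bloch equation is $\dot s=\sum\nu_i\mathsf L_{ij}e_{ij}=M\delta$, where $\delta=s-m(q)$. With $Z=2D+q^2$,
$$M=\begin{pmatrix}-\Gamma&-\Delta&0\\ \Delta&-\Gamma&-q\\0&q&-2\Gamma\end{pmatrix},\qquad m=\frac{(-2\Delta q,\ 2\Gamma q,\ -2D)}Z.\tag{5}$$
Note that $\delta\cdot M\delta\le-\Gamma|\delta|^2$. The force $q+\lambda m_x$ is the derivative of a potential $V$, and we define the field energy $E$ by
$$V(q)=\frac{q^2}2-\mu D\ln\Big(1+\frac{q^2}{2D}\Big),\qquad E=\frac{v^2}2+V(q).\tag{6}$$
Let $E_0=\min V$. For $\mu\le1$ there is one well and $E_0=0$. For $\mu>1$ there are two superradiant wells, separated by a barrier at $E=0$.

The solution of $M^Tf=-e_x$ is
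$$f=\frac{(2\Gamma^2+q^2,\ -2\Gamma\Delta,\ \Delta q)}{\Gamma Z}.\tag{7}$$
It determines the friction and noise functions
$$\eta(q)=-f\cdot m'=\frac{2\Delta\,(8\Gamma^2D-4\Gamma^2q^2-q^4)}{\Gamma Z^3},\tag{8}$$
$$C(q)=f_x-m_x\,f\cdot m=\frac{q^6+6\Gamma^2q^4+4\Gamma^2(3\Gamma^2-\Delta^2)q^2+8\Gamma^2D^2}{\Gamma Z^3}.\tag{9}$$
We have $C>0$, because $6q^4+8D^2>4\Delta^2q^2$. The friction is positive for $|q|<q_0$ and negative for $|q|>q_0$, where $q_0$ is its only positive zero. Direct integration gives
$$\int_{-\infty}^\infty\eta\,dq=\frac{\pi\sqrt{2D}\,\Delta}{8\Gamma D^2}\,(\Gamma^2-3\Delta^2).\tag{10}$$
For $\Gamma^2<3\Delta^2$, the atoms therefore amplify an oscillation of sufficiently large amplitude. This requires no inversion, since $m_z<0$ for all $q$.

## III. Results

### A. Steady-state distribution of the field energy

For a function $\varphi(q)$, define the weighted average
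$$[\varphi]_E=\frac{\int\varphi(q)\,(E-V(q))_+^{1/2}\,dq}{\int(E-V(q))_+^{1/2}\,dq},$$
and let
$$\Phi(E)=\int_{E_0}^E\frac{2k+\lambda[\eta]_{E'}}{\lambda^2[C]_{E'}}\,dE'.\tag{11}$$
As $E\to\infty$, dominated convergence gives
$$[C]_E\to\frac1\Gamma,\qquad \sqrt E\,[\eta]_E\to\frac{\sqrt2}\pi\int\eta\,dq.\tag{12}$$
Hence $\Phi\to\infty$, and $\Phi$ attains a minimum $\Phi_{\min}$.

**Theorem 1.** *Suppose that $\Phi$ attains its minimum at some $E\ge0$, which is automatic for $g\le g_c$. In the limit of Sec. II B, every closed set $J\subset[E_0,\infty)$ satisfies*
$$\limsup\frac1N\ln\mathbb P(E\in J)\le\Phi_{\min}-\inf_J\Phi.$$
*If $J\subset[0,\infty)$ is a closed interval of positive length, the limit exists and equality holds.*

The proof is in Appendices A–C. The theorem fixes the relative weights of different wells of $\Phi$, and so selects the steady state.

### B. Critical coupling and photon number

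For $0\le\mu\le1$, define
$$r(\mu)=\sup_{E>0}\ \frac{-\int_0^E[\eta]_{E'}\,[C]_{E'}^{-1}\,dE'}{\int_0^E[C]_{E'}^{-1}\,dE'}.\tag{13}$$
Note that $\kappa/(2\omega g^2)=2k/\lambda$ is held fixed in our limit.

**Theorem 2.**

1. *Let $g\le g_c$ and $\kappa<2\omega g^2r(\mu)$. Then*
$$\liminf\frac{\omega\langle a^\dagger a\rangle}N\ge\frac{V(q_0)}{2\lambda}>0.$$
*If $\Phi$ has a unique minimizer $E_*$, the law of $(q,v)$ converges to the time average over the orbit $E=E_*$ of $\dot q=v$, $\dot v=-V'$. Denoting this average by a bar,*
$$\frac{\omega\langle a^\dagger a\rangle}N\to\frac{\overline{q^2+v^2}}{4\lambda}.\tag{14}$$

2. *Let $g<g_c$ and $\kappa>2\omega g^2r(\mu)$. Then eventually $\langle a^\dagger a\rangle\le K/\omega$, uniformly in $N$.*

3. *If $\gamma<2\sqrt3\,\Delta$, then $r$ is positive and continuous on $[0,1]$. If $\gamma\ge2\sqrt3\,\Delta$, then $r\le0$, so part 2 applies to all $g<g_c$.*

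4. *Let $\gamma<2\sqrt3\,\Delta$, and fix any $\mu>1$. For sufficiently small $k$, all minimizers of $\Phi$ are positive. The region $E\le0$, which contains both superradiant fixed points, then has exponentially small probability.*

*Proof.* For $\mu\le1$, Eq. (11) shows that $\Phi_{\min}<0$ if $2k/\lambda<r$. It also shows that $0$ is the only minimizer if $2k/\lambda>r$. Since $\Phi'>0$ on $(0,V(q_0)]$, any nonzero minimizer exceeds $V(q_0)$. Appendix C converts these facts into the statements in parts 1 and 2.

For part 3, first let $\Gamma^2<3\Delta^2$. The quotient in Eq. (13) is continuous in $(\mu,E)$, and is negative for small $E$, uniformly in $\mu$. By Eqs. (10) and (12), it is positive for large $E$. It tends to zero as $E\to\infty$, again uniformly in $\mu$. Thus $r$ is positive and continuous.

If instead $\Gamma^2\ge3\Delta^2$, use that the weight $(E-V)_+^{1/2}$ is nonincreasing in $|q|$, while $\eta$ changes sign once. This gives
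$$\int\eta\,(E-V)_+^{1/2}dq\ \ge\ (E-V(q_0))_+^{1/2}\int\eta\,dq\ \ge\ 0,$$
so $r\le0$.

For part 4, write $\Phi=k\Phi_1+\Phi_2$, where $\Phi_1\ge0$ and both functions are independent of $k$. Equations (10) and (12) give $\Phi_2\to-\infty$. Choose $E>0$ with $\Phi_2(E)<\min_{[E_0,0]}\Phi_2$. For small $k$ we then have $\Phi(E)<\min_{[E_0,0]}\Phi$, and Theorem 1 applies. ∎

Parts 1 and 2 locate the transition at Eq. (2). The lower bound in part 1 does not vanish at the threshold, so the transition is first order.

For $\gamma<2\sqrt3\,\Delta$, the bright phase is given by $\mu r(\mu)>2k\Delta/D$. As $k\to0$, it covers all couplings up to $g_c$ except an interval of relative length $O(\sqrt k)$. By continuity of $r$, every solution of Eq. (2) obeys
$$g_*^2=\frac{\kappa}{2\omega\,r(0)}\,(1+o(1)).\tag{15}$$
Appendix D expresses $r(0)$ through integrals of rational functions. If subsequently $\gamma/\Delta\to0$, it gives
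$$g_*^2\sim\frac{2^{7/6}}3\Big(\frac{4\pi}{3^{3/2}\,5^{1/3}}\Big)^{1/2}\frac{\kappa\,\gamma^{1/3}\Delta^{5/3}}\omega\approx0.89\,\frac{\kappa\,\gamma^{1/3}\Delta^{5/3}}\omega.\tag{16}$$
In contrast, Eq. (1) gives $g_c^2\simeq\omega\Delta/4$ in the same regime.

### C. Comparison with mean-field theory

As $N\to\infty$, the operator $\mathcal K$ tends to the mean-field vector field
$$\mathcal D=M\delta\cdot\nabla_s+\varepsilon(\mathcal H-\lambda\delta_x\partial_v)-2k\varepsilon^2v\,\partial_v,\qquad \mathcal H=v\partial_q-V'\partial_v.\tag{17}$$
Its eigenvalues at the empty state are $-\gamma$ and the roots $x$ of
$$(x^2+2\kappa x+\varepsilon^2)(x^2+2\Gamma x+D)=4g^2\omega\Delta.$$
For imaginary $x\ne0$, the left side is negative whenever it is real. Stability can therefore be lost only at $x=0$, that is, at $g_c$. Throughout the bright phase below $g_c$, the empty state is linearly stable and yet has exponentially small stationary weight.

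The bright phase also has a mean-field counterpart. Fix a small $\varepsilon$ and let $N\to\infty$. By Eq. (3), every limit of $\mathbb P$ is invariant under $\mathcal D$. By Theorem 1, its support is compact and lies in $E\ge V(q_0)/2$. The spin part of the support lies in the unit ball, because the Bloch equation contracts onto that ball.

The mean-field equations thus have physical trajectories below $g_c$ that never approach the empty state. A search for fixed points, as in Ref. [3], does not detect them.

### D. Effective temperature

The physical energy associated with $E$ is $NE/(2\lambda)$, so Theorem 1 defines a local temperature $T=1/(2\lambda\Phi')$. At $g=g_c$ and $E\to0$, we have $C(0)=\Gamma/D$ and $\eta(0)=2\Gamma\Delta/D^2$. Hence
$$T=\frac{\Gamma D}{4\Delta(\Gamma+kD)}.$$
This equals the slow-cavity limit of the critical temperature obtained in Ref. [3] from linearized Langevin equations, which is an independent check on Eqs. (8)–(11). In the bright phase, $\Phi'$ is negative over a range of larger energies. Linearization about the empty state cannot see this range.

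## IV. Conclusions

For a slow, weakly damped cavity, the steady-state threshold of the $(\gamma,\kappa)$ Dicke model is set by an equal-area condition on $\Phi'$. For $\gamma<2\sqrt3\,\Delta$ and small $\kappa/\omega^2$, a first-order transition to self-oscillation occurs far below the superradiant instability.

The results have the following limits:

- They require a sufficiently small $\varepsilon$. They make no prediction for the experiment of Ref. [2], where $\kappa$ and $\omega$ are not small on the atomic scales.
- Above $g_c$, they cover only the case in which $\Phi$ has a minimizer at or above the barrier.
- They do not include collective decay or a dispersive shift.
- We have not estimated the time needed to reach the bright state, nor proved that its mean-field support is a single periodic orbit.

## Appendix A: Corrected energy

Let
$$\varrho^2=v^2+V'(q)^2+|\delta|^2.$$
This vanishes exactly at the mean-field fixed points. For a smooth function $\theta$, put $\tau=\theta'$ and
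$$G=\big[\lambda^2\tau(E)\,C(q)-2k-\lambda\eta(q)\big]v^2.$$

**Lemma 1.** *Let $I$ be a compact energy interval. Suppose that a smooth function $y_0(q,v)$ satisfies, on $\{E\in I\}$, the bound $\nabla y_0=O(|v|+|V'|)$ and, for one choice of sign,*
$$\pm(G+\mathcal Hy_0)\ge c\,(v^2+V'^2).\tag{A1}$$
*Then there is a smooth $Y=E+O(\varepsilon)$ with the following property. For $h'=e^{N\theta}$, eventually on $\{E\in I\}$,*
$$\mathcal Kh(Y)\ge c\,\varepsilon^2e^{N\theta(Y)}/N\qquad\text{(upper sign)},\tag{A2}$$
$$\mathcal Kh(Y)\le\varepsilon^2e^{N\theta(Y)}\,(K/N-c\varrho^2)\qquad\text{(lower sign)}.\tag{A3}$$
*If instead $h'=\zeta e^{N\theta}$ with a fixed smooth cutoff $\zeta$, then*
$$|\mathcal Kh(Y)|\le K\varepsilon^2e^{N\theta(Y)}.\tag{A4}$$

*Proof.* Introduce the following quantities, all affine in $s$:
$$\Lambda=\sum\nu_i\mathsf L_{ij}\,e_{ij}\otimes e_{ij},\qquad A=\sum\nu_i\mathsf A_{ij}e_{ij},\qquad B=\sum\nu_i\mathsf B_{ij}e_{ij}.$$

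*Noise identity.* At $s=m(q)$,
$$\tfrac12f\cdot\Lambda f+A\cdot f=C.\tag{A5}$$
To see this, set $\varphi_i=f\cdot\xi_i$. At $s=m$ we have $\nu\mathsf L=0$, and Eq. (7) gives $(\mathsf L\varphi)_i=m_x-\xi_i^x$. Therefore
$$\tfrac12f\cdot\Lambda f=-\sum_i\nu_i\varphi_i(\mathsf L\varphi)_i=\sum_i\nu_i\varphi_i\xi_i^x-m_x\,f\cdot m.$$
Since $\frac12\{\sigma^x,f\cdot\sigma\}=f_x$, we also have $A\cdot f=f_x-\sum_i\nu_i\varphi_i\xi_i^x$. Adding these gives Eq. (A5).

*Definition of $Y$.* Put $\chi(q)=B(m)\cdot f$ and $X(q)=\int_0^q\chi V'\,dq'$. Take $Y=E+\varepsilon y_1+\varepsilon^2y_2$ with
$$y_1=y_0-\lambda v\,f\cdot\delta-\lambda^2\tau(E)X(q),\qquad y_2=\tfrac12\lambda^2(f\cdot\delta)^2+c_*|\delta|^2+\psi\cdot\delta.$$
The constant $c_*$ and the smooth vector $\psi(q,v)=O(|v|+|V'|)$ are chosen below. These definitions give
$$\nabla_{q,v}Y=(V',v)+O(\varepsilon\varrho),\qquad\nabla_sY=-\varepsilon\lambda vf+O(\varepsilon^2\varrho),$$
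$$\nabla_s^2Y=\varepsilon^2(\lambda^2f\otimes f+2c_*\mathbb 1),\quad\nabla_s\partial_vY=-\varepsilon\lambda f+O(\varepsilon^2),\quad\nabla_s\tilde\partial Y=O(\varepsilon\varrho+\varepsilon^2).$$

*Expansion.* A jump changes $Y$ by $d=\nabla_{ij}Y=O(\varepsilon\varrho/N+\varepsilon^2/N^2)$. Taylor's formula gives
$$h(Y+d)-h(Y)=h'(Y)\big[d+\tfrac12N\tau(Y)d^2+O(N^2|d|^3)\big],$$
$$h'(Y+d)=h'(Y)\big[1+N\tau(Y)d+O(N^2d^2)\big].$$
Substitution into Eq. (4) yields
$$\frac{\mathcal Kh(Y)}{h'(Y)}=\mathcal DY+\tau(Y)\,\mathcal Q+\frac{\mathcal S}N+O\big(\varepsilon^3(\varrho^2+1/N)\big),\tag{A6}$$
where
$$\mathcal Q=\tfrac12\nabla_sY\cdot\Lambda\nabla_sY-\varepsilon\lambda\,(A\,\partial_vY+B\,\tilde\partial Y)\cdot\nabla_sY,$$
$$\mathcal S=\tfrac12\operatorname{tr}(\Lambda\nabla_s^2Y)-\varepsilon\lambda\,(A\cdot\nabla_s\partial_vY+B\cdot\nabla_s\tilde\partial Y).$$
The last term of Eq. (4) is contained in the remainder.

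We evaluate the three terms. The order-$\varepsilon$ part of $\mathcal DY$ is $-\lambda v\delta_x-\lambda vf\cdot M\delta=0$. At order $\varepsilon^2$, the quadratic term $\lambda^2\delta_x\,f\cdot\delta$ generated by $y_1$ is cancelled by the first term of $y_2$. Using $\eta=-f\cdot m'$ and Eq. (A5), we find
$$\varepsilon^{-2}\mathcal DY=-(2k+\lambda\eta)v^2+\mathcal Hy_0-\lambda^2\tau\chi vV'+2c_*\delta\cdot M\delta+(M^T\psi+\psi_1)\cdot\delta+O(\varepsilon\varrho^2),$$
$$\varepsilon^{-2}\tau(Y)\mathcal Q=\lambda^2\tau\,(Cv^2+\chi vV')+\psi_2\cdot\delta+O(\varepsilon\varrho^2),$$
$$\varepsilon^{-2}\mathcal S=\lambda^2C+c_*\operatorname{tr}\Lambda+O(\varrho+\varepsilon).$$
On the right, $\tau=\tau(E)$. The vector $\psi_1$ equals $-\lambda v^2f'+\lambda V'f-\lambda e_x\,\partial_v(y_0-\lambda^2\tau X)$, and $\psi_2$ collects the affine dependence of $\Lambda,A,B$ on $s$. Both are smooth, of order $|v|+|V'|$, and independent of $\psi$.

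Choose $\psi=-(M^T)^{-1}(\psi_1+\psi_2)$. Then
$$\frac{\mathcal Kh(Y)}{\varepsilon^2h'(Y)}=G+\mathcal Hy_0+2c_*\delta\cdot M\delta+\frac{\lambda^2C+c_*\operatorname{tr}\Lambda+O(\varrho)}N+O\big(\varepsilon(\varrho^2+1/N)\big).$$

*Signs.* Give $c_*$ the sign opposite to that in Eq. (A1), and take it so small that $|c_*\operatorname{tr}\Lambda|\le\lambda^2C/2$. The first three terms are then at least $c\varrho^2$ for the upper sign, and at most $-c\varrho^2$ for the lower sign. Young's inequality bounds $O(\varrho/N)$ by $c\varrho^2/2+K/N^2$. This proves Eqs. (A2) and (A3).

With a cutoff, we still have $|h^{(j)}|\le KN^{j-1}e^{N\theta(Y)}$ for $j=1,2$ within one jump of $Y$. Together with $\mathcal DY=O(\varepsilon^2)$, $d=O(\varepsilon/N)$ and $\nabla_s\nabla Y=O(\varepsilon)$, this gives Eq. (A4). ∎

## Appendix B: Large fields

Write $z=(q,v)$. The expansion above holds on bounded sets, so large fields need a separate estimate.

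**Lemma 2.** *For small $\varepsilon$ and all $N$, we have $\mathbb E\,e^{cN|z|}\le e^{KN}$.*

*Proof.* Take
$$Y=E+\varepsilon\,\big(-\lambda v\,f\cdot\delta+kqv-K_1v\arctan q\big).$$
For small $\varepsilon$, this satisfies $|z|^2/4-K\le Y\le|z|^2+K$. By Eqs. (5)–(7), $f$, $\delta$ and $V'-q$ are bounded, while $f'$ and $m'$ are $O(1/(1+q^2))$. The order-$\varepsilon$ terms in $\mathcal DY$ cancel as before, leaving
$$\varepsilon^{-2}\mathcal DY\le-k|z|^2+(K_2-K_1)\frac{v^2}{1+q^2}+K(1+|z|)+K\varepsilon|z|^2.$$
The constant $K_2$ does not depend on $K_1$, and we choose $K_1=K_2$.

Let $h'=e^{N\theta}$, where $|\theta'(y)|\le c_1(1+|y|)^{-1/2}$ and $c_1\le1$. A jump changes $Y$ by $d=O(\varepsilon|v|/N)$, so $N|\theta'd|\le Kc_1\varepsilon$ along the jump.

Since $|\mathsf L_{ij}|\le K(1+|q|)$, the Taylor remainder in the $\mathsf L$ term of Eq. (4) is at most $Kc_1\varepsilon^2|z|^2h'(Y)$. The second line of Eq. (4) is at most $K\varepsilon^2(1+|z|)h'(Y)$. For small $c_1$ and $\varepsilon$, it follows that
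$$\mathcal Kh(Y)\le\varepsilon^2e^{N\theta(Y)}\big(K-k|z|^2/4\big),\tag{B1}$$
uniformly over all such $\theta$.

Choose $\theta(y)=c_2(1+y^2)^{1/4}$ for $y\le R$, with $c_2$ small. Continue it, subject to the derivative bound, so that it behaves like $-c_2\sqrt y$ at infinity. Then $h(Y)-h(\infty)$ and its derivatives decay faster than any power of $|z|$. Equation (3) extends to this function by truncation and dominated convergence.

Taking expectations in Eq. (B1) and separating bounded $z$ gives $\mathbb E\,e^{N\theta(Y)}\le e^{KN}$, uniformly in $R$. Fatou's lemma, as $R\to\infty$, completes the proof. ∎

## Appendix C: Distribution and photon number

### 1. Comparison of two energies

**Lemma 3.** *Let $E_1\ge E_0$, $E_2>0$ and $b,L>0$. There is $b'>0$ such that eventually*
$$\mathbb P(|E-E_1|<b')\le e^{N[\Phi(E_2)-\Phi(E_1)+b]}\;\mathbb P(|E-E_2|<b)+e^{-NL}.\tag{C1}$$

*Proof.* The case $E_1=E_2$ is trivial. For the other cases, we first describe how to satisfy Eq. (A1).

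On a regular orbit of $\mathcal H$, the time average of $G$ is
$$\overline G=\lambda^2\,\overline{Cv^2}\;\big(\tau(E)-\Phi'(E)\big).$$
For a double well, symmetry gives the same value on both orbits. Integration in action-angle coordinates yields a smooth solution of $\mathcal Hy_0=\overline G-G$. Thus Eq. (A1) holds on compact sets of regular energies where $\pm(\tau-\Phi')>0$.

Near the critical values $E_0$ and $0$, take $y_0=-vV'$ instead. Then
$$G+\mathcal Hy_0=(\lambda^2\tau C-2k-\lambda\eta-V'')\,v^2+V'^2.$$
This is at least $v^2+V'^2$ whenever $\tau\ge T_0$. The constant $T_0$ does not grow as the neighborhoods of the critical values shrink.

Because $\mathcal HE=0$, these choices can be glued by a partition of unity in $E$. The glued function satisfies $\nabla y_0=O(|v|+|V'|)$. Indeed, it equals $-vV'$ near the critical points, and $|v|+|V'|$ is bounded below elsewhere.

*Case $E_1<E_2$.* Let $I=[E_0,E_2+1]$. Choose $\theta$ with $\tau>\Phi'$ on $I$, with $\tau\ge T_0$ near the critical values, and with
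$$\theta(E_2)-\theta(E_1)\le\Phi(E_2)-\Phi(E_1)+b/2.\tag{C2}$$
This is possible because the neighborhoods on which $\tau$ is large can be arbitrarily short.

Take $b'<\frac14\min(b,|E_1-E_2|,1)$ so small that $\theta$ differs from $\theta(E_j)$ by at most $b/8$ within distance $4b'$ of $E_j$, for $j=1,2$. Let $h'=\zeta e^{N\theta}$, where $\zeta=1$ below $E_2-b'$ and $\zeta=0$ above $E_2+b'$. Extend $h(Y)$ as a constant outside $\{E\in I\}$.

Now apply Eq. (3). Use Eq. (A2) on $Y<E_2-2b'$, and Eq. (A4) on $|Y-E_2|\le2b'$. The common factor $\varepsilon^2$ cancels, giving
$$\frac cN\,e^{N[\theta(E_1)-b/8]}\;\mathbb P(|E-E_1|<b')\le K\,e^{N[\theta(E_2)+b/8]}\;\mathbb P(|E-E_2|<b).$$
Together with Eq. (C2), this proves Eq. (C1).

*Case $E_1>E_2$.* Let $I=[E_2/2,E_1+2]$, which contains no critical value. Choose $\tau<\Phi'$ on $I$ so that Eq. (C2) holds. Make $\theta$ fall steeply beyond $E_1$, so that $\theta(E_1+1)\le\theta(E_1)-L-b-1$.

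Choose $b'$ as before, also requiring $4b'<E_2/2$ and the same bound on the variation of $\theta$ near $E_1+1$. Let $\zeta$ switch on within $b'$ of $E_2$ and switch off within $b'$ of $E_1+1$.

Since $\varrho$ is bounded below on $\{E\in I\}$, Eq. (A3) gives $\mathcal Kh(Y)\le-c\varepsilon^2e^{N\theta(Y)}$ between the cutoffs. Apply Eq. (3), and use Eq. (A4) at the cutoffs. The lower cutoff gives the first term in Eq. (C1), and the upper cutoff gives the second. ∎

### 2. Proof of Theorem 1

By the hypothesis and continuity of $\Phi$, there is $E_2>0$ with $\Phi(E_2)\le\Phi_{\min}+b$. Bound the probability on the right of Eq. (C1) by one. Each $E_1$ then has a neighborhood of probability at most
$$e^{N[\Phi_{\min}-\Phi(E_1)+2b]}+e^{-NL}.$$
A finite cover proves the upper bound for compact $J$, since $b$ and $L$ are arbitrary. Lemma 2 extends it to closed $J$. In particular, $E$ concentrates on the compact set of minimizers of $\Phi$.

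For the lower bound, choose $E_2$ in the interior of $J$, and take $b$ so small that $(E_2-b,E_2+b)\subset J$. Cover the minimizers by finitely many of the neighborhoods in Lemma 3. Their union has probability tending to one. Summing Eq. (C1) over them gives, eventually,
$$\tfrac12\le K\,e^{N[\Phi(E_2)-\Phi_{\min}+b]}\;\mathbb P(E\in J)+Ke^{-NL}.$$
Let $b\to0$ and optimize over $E_2$. ∎

### 3. Parts 1 and 2 of Theorem 2

Heterodyne detection gives $\langle a^\dagger a\rangle+1=\mathbb E|\alpha|^2$, and hence
$$\frac{\omega(\langle a^\dagger a\rangle+1)}N=(1+O(\varepsilon))\,\frac{\mathbb E|z|^2}{4\lambda}.\tag{C3}$$

*Bright phase.* The energy concentrates above $V(q_0)$, and $|z|^2\ge2E$. This proves the lower bound in part 1.

For a smooth, compactly supported $\varphi(q,v)$, Eq. (4) gives
$$\mathcal K\big(\varphi-\varepsilon\lambda\,(\partial_v\varphi)\,f\cdot\delta\big)=\varepsilon\,\mathcal H\varphi+O(\varepsilon^2).$$
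Every limiting law of $z$ is therefore invariant under $\mathcal H$. If $E_*$ is the unique minimizer, this law is supported on one closed orbit, so it is the time average over that orbit. Lemma 2 gives uniform integrability of $|z|^2$, and Eq. (14) follows.

*Dark phase.* Take $\theta=0$ and $y_0=c_0vV'$, with $c_0>0$ small. Since $\eta(0)>0$, the expression
$$G+\mathcal Hy_0=-(2k+\lambda\eta-c_0V'')\,v^2-c_0V'^2$$
satisfies Eq. (A1) with the lower sign on some interval $[0,4b]$. Use a cutoff that switches off between $2b$ and $3b$. Equations (3), (A3) and (A4) give
$$c\,\mathbb E[\varrho^2;\,E\le b]\le K/N+K\,\mathbb P(E\ge b).$$
For $\mu<1$, we have $\varrho^2\ge(1-\mu)^2|z|^2$. By Theorem 1 and Lemma 2, both $\mathbb P(E\ge b)$ and $\mathbb E[|z|^2;E\ge b]$ are exponentially small in $N$. Hence $\mathbb E|z|^2\le K/N$, and Eq. (C3) proves part 2. ∎

## Appendix D: Weak-coupling threshold

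Put $w=\Gamma^2/D$, $x=q/\sqrt{2D}$ and $t=\sqrt{1+E/D}$. At $\mu=0$, the average $[\,\cdot\,]_E$ is the semicircle law in $x$ with squared radius $u=t^2-1$. For $b>0$,
$$\big[(b+x^2)^{-1}\big]_E=\frac2u\Big(\sqrt{1+u/b}-1\Big).$$
Differentiating in $b$ gives the moments $I_j=[(1+x^2)^{-j}]_E$:
$$I_1=\frac2{1+t},\qquad I_2=\frac1t,\qquad I_3=\frac{3t^2+1}{4t^3}.$$
Equations (8) and (9) become $[\eta]_E=-\Delta P/(\Gamma D)$ and $[C]_E=Q/\Gamma$, where
$$P=\Big[\frac{x^4+2wx^2-2w}{(1+x^2)^3}\Big]_E=I_1-2(1-w)I_2+(1-4w)I_3,$$
$$Q=\Big[\frac{x^6+3wx^4+w(4w-1)x^2+w}{(1+x^2)^3}\Big]_E=1-(1-w)\big(3I_1-(3-4w)I_2+(1-4w)I_3\big).$$
Therefore
$$r(0)=\frac\Delta{\Gamma D}\ \sup_{T>1}\ \frac{\int_1^T t\,(P/Q)\,dt}{\int_1^T(t/Q)\,dt}.\tag{D1}$$

Now let $w\to0$. The polynomial in the numerator of $Q$ equals $(x^6+w)(1+O(w^{1/3}))$, uniformly in $x$. This gives two sets of estimates.

- For $u\le1$, we have $Q\asymp w+u^3$ and $|P|\le K(w+u^2)$. Moreover, $Q=(w+5u^3/64)\,(1+O(u+w^{1/3}))$.
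- For $u\ge1$, $Q$ is bounded below, $Q=1+O(1/t)$, and $P=(\frac34-w)/t+O(t^{-2})$.

Consequently, for $T\ge\sqrt2$,
$$\int_1^T\frac{tP}Q\,dt=\Big(\frac34-w\Big)T+O\Big(\ln\frac Tw\Big),\qquad\int_1^T\frac tQ\,dt=A_0w^{-2/3}(1+o(1))+\frac{T^2}2+O(T),$$
where
$$A_0=\frac12\int_0^\infty\frac{du}{1+5u^3/64}=\frac{4\pi}{3^{3/2}\,5^{1/3}}.$$

For $T\le\sqrt2$, the quotient in Eq. (D1) is $O(w^{2/3}\ln(1/w))$. If $T^2-1\le w^{1/3}$, this follows from the bound on $P$. Otherwise the denominator is at least $cw^{-2/3}$ and the numerator is $O(\ln(1/w))$.

The supremum is thus asymptotic to
$$\max_{T>0}\frac{3T/4}{A_0w^{-2/3}+T^2/2}=\frac{3\,w^{1/3}}{4\sqrt{2A_0}}.$$
Inserting this into Eq. (15) gives Eq. (16).
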